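\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\axis}{\operatorname{axis}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Maximal scale-multiplicative semigroups in restricted Burger-Mozes groups via orbit counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bywaters proved that, for $F$ $2$-transitive, every direction of the restricted Burger-Mozes group $G(F,F')$ gives a maximal scale-multiplicative semigroup which is not open. We give a short proof that uses neither tidy subgroups nor an exact formula for the scale. It rests on one orbit-counting inequality, from which we also recover the classification of the directions and the discreteness of the pseudometric on them.
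\end{abstract}
\tableofcontents

\section{Introduction}
Willis \cite{Willis94,Willis01} attached to each element of a totally disconnected locally compact (t.d.l.c.) group a positive integer, its scale, which measures how much that element expands compact open subgroups. Two constructions turn the scale into geometry. Baumgartner and Willis \cite{BW06} sort the elements of scale greater than $1$ into directions, according to where their powers carry a compact open subgroup. Baumgartner, Ramagge and Willis \cite{BRW16} consider the maximal semigroups on which the scale is multiplicative. In the automorphism group of a regular tree the two are linked: the directions are the ends of the tree, and each end gives such a semigroup.

Bywaters \cite{Byw19} established the same link for the restricted Burger-Mozes groups $G(F,F')$ of \cite{LB16}, whose action on the tree is in general not proper. The culminating result, \cite[Theorem 5.23]{Byw19}, is the following. \emph{If $F$ is $2$-transitive and $g\in G(F,F')$ is hyperbolic, then the direction of $g$, together with the elements of scale $1$ that stabilise it, is a maximal scale-multiplicative semigroup which is not open.} The proof there runs a tidying procedure to obtain an exact formula for the scale, classifies the directions by way of a length function, and then analyses the finite groups in the formula for products of hyperbolic elements. We know of no other proof.

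We prove this result, in full, as Theorem \ref{thm:maximal}. Apart from the basic facts about trees and about the topology of $G(F,F')$, the only input is M\"oller's description of the scale as a growth rate \cite{Moe02}. Multiplicativity holds because any two elements of a direction have powers that generate the very same sequence of compact open subgroups. Maximality needs only a crude lower bound for the scale, and this comes from comparing exponentially many vertices of the tree with linearly many singularities.

Several ingredients are due to others. The invariant $\lambda_g$, and the description of a direction and its stabiliser in terms of $\lambda_g$, come from \cite{Byw19}. So do the use of $2$-transitivity of cosets of $F$ to build automorphisms, and the plan of forcing a large scale by placing a singularity far from an axis. The action of $G(F,F')$ on coset-valued functions is that of Le Boudec \cite[Section 2.3]{LB21}. We prove everything that we use from these two papers. In related work, Reid \cite{Reid24} recovers the scale of a hyperbolic isometry from the stabiliser of its attracting point, for proper actions on non-positively curved spaces, and Lemma \ref{lem:same_ray} is in that spirit. Chijoff, Ferov and Tornier \cite{CFT26} compute the scale on $(P)$-closed groups of tree automorphisms, a class which does not include our groups when $F\ne F'$.

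Section \ref{sec:scale} contains the counting inequality, Lemma \ref{lem:count}, and two lower bounds for the scale that follow from it.

In Section \ref{sec:directions} we identify the direction of $g$ with the pair formed by its attracting end and $\lambda_g$. The two theorems on directions in \cite{Byw19} then take a few lines each. We include them although the main theorem does not need them. The tidy subgroups and the scale formula of \cite{Byw19} are bypassed and are not reproved.

In Section \ref{sec:semigroups} we read off that the semigroup is scale-multiplicative. We prove maximality by multiplying a would-be further element by one fixed sequence of elements of scale $1$.

\subsection*{Conventions}
We write $\bN=\{1,2,\ldots\}$ and $\bN_0=\bN\cup\{0\}$. Groups act on the left, $V^x$ means $xVx^{-1}$, and a subscript on a group denotes a pointwise stabiliser. Throughout, $T$ is a regular tree of finite degree $q+1\ge3$, the set $\Omega$ has $q+1$ elements, and $F\le F'\le\Sym(\Omega)$ with $F$ $2$-transitive.

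\section{Preliminaries}
\subsection{Restricted Burger-Mozes groups}
We recall the groups and describe the action through which we study them.

\subsubsection{Tree automorphisms}
Deleting an edge of $T$ leaves two \emph{half-trees}. The \emph{root} of each is its vertex on the deleted edge. A half-tree has $q^r$ vertices at distance $r$ from its root.

The following facts are standard, see \cite[Section I.6.4]{Serre}. An automorphism $y$ of $T$ is either \emph{elliptic}, meaning that its orbits are finite, or \emph{hyperbolic}. In the second case it translates a line $\axis(y)$ by a distance $l(y)\ge1$ towards an end $\omega_+(y)$. For every vertex $v$ we then have $y^nv\to\omega_+(y)$ and
\begin{equation}\label{eq:displacement}
d(v,y^nv)=n\,l(y)+2d(v,\axis(y))\qquad(n\in\bN).
\end{equation}
An automorphism that maps a half-tree properly into itself is hyperbolic, and the root of that half-tree lies on its axis.

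Let $(a_n)$ be a ray with end $\xi$. If $x$ fixes $\xi$, there is an integer $\beta(x)$ with $xa_n=a_{n+\beta(x)}$ for all large $n$. The map $\beta$ is a homomorphism on the stabiliser of $\xi$. Such an $x$ is elliptic exactly when $\beta(x)=0$. It is hyperbolic with $\omega_+(x)=\xi$ exactly when $\beta(x)>0$, and then $l(x)=\beta(x)$.

\subsubsection{Local actions}
Colour the edges of $T$ by $\Omega$ so that each colour occurs once at each vertex. An automorphism $x$ maps the edges at $v$ to those at $xv$, and so induces a permutation $\sigma(x,v)$ of the colours. These satisfy $\sigma(xy,v)=\sigma(x,yv)\sigma(y,v)$. The set of \emph{singularities} of $x$ is $S(x)=\{v\mid\sigma(x,v)\notin F\}$. Since $S(xy)\subset S(y)\cup y^{-1}S(x)$ and $S(x^{-1})=xS(x)$, we have
\begin{equation}\label{eq:sing}
|S(xy)|\le|S(x)|+|S(y)|,\qquad |S(x^{-1})|=|S(x)|,\qquad S(x^n)\subset\langle x\rangle S(x).
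\end{equation}
The \emph{Burger-Mozes group} $U(F)$ consists of the automorphisms without singularities \cite{BM00}. The \emph{restricted Burger-Mozes group} is
\[G=G(F,F')=\{x\in\Aut(T)\mid S(x)\text{ is finite and }\sigma(x,v)\in F'\text{ for all }v\}.\]
It is a t.d.l.c.\ group in which the subgroups $U(F)_E$, for $E\subset V(T)$ finite and non-empty, are compact and open and form a neighbourhood basis of the identity \cite[Section 3.1]{LB16}.

\subsubsection{Configurations}
\begin{definition}
A \emph{configuration} is a function $\lambda\colon V(T)\to F'/F$. The group $G$ acts on configurations by
\[(x\lambda)(xv)=\sigma(x,v)\lambda(v).\]
We write $\one$ for the configuration with constant value $F$, and set $D(\lambda,\mu)=\{v\mid\lambda(v)\ne\mu(v)\}$ and $\supp\lambda=D(\lambda,\one)$.
\end{definition}
The stabiliser of $\one$ is $U(F)$. Directly from the definition,
\begin{equation}\label{eq:diff}
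D(x\lambda,x\mu)=xD(\lambda,\mu)\qquad\text{and}\qquad\supp(x^{-1}\one)=S(x).
\end{equation}

\begin{lemma}\label{lem:compact}
If $v$ is a vertex and $\mu$ is a configuration with finite support, then the stabiliser of $(v,\mu)$ in $G$ is compact and open.
\end{lemma}
\begin{proof}
Let $E$ be a ball about $v$ containing $\supp\mu$ and all its neighbours. An element that fixes $E$ pointwise fixes $\mu$ if and only if it lies in $U(F)$. So the stabiliser acts on the finite set $E$ with kernel $U(F)_E$.
\end{proof}

The next lemma is our only use of $2$-transitivity.

\begin{lemma}\label{lem:move}
Let $B$ be a half-tree and $\lambda$ a configuration with $B\cap\supp\lambda$ finite. Suppose $u,u'\in B$ are equidistant from the root. Then some $x\in G$ fixes $\lambda$, the root and every vertex outside $B$, and satisfies
\[xu=u'\qquad\text{and}\qquad|S(x)|\le2|B\cap\supp\lambda|.\]
\end{lemma}
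\begin{proof}
Let $x$ fix the root and all vertices outside $B$, and extend it outwards from the root as follows. Suppose $x$ has been defined on $w\in B$ and on the edge by which $w$ was reached. The elements of $F'$ that carry $\lambda(w)=\rho F$ to $\lambda(xw)=\rho'F$ form the set $\rho'F\rho^{-1}$. Like $F$, this set can send any ordered pair of distinct colours to any other. Choose $\sigma(x,w)$ in it so as to agree with $x$ on the edge already treated. If $w\neq u$ lies on the path from the root to $u$, require also that the edge from $w$ towards $u$ go to the edge from $xw$ towards $u'$. This defines $x$ on the remaining neighbours of $w$.

The result is an automorphism with $x\lambda=\lambda$ and $xu=u'$. If $w\in S(x)$, then $w\in B$ and one of $w$, $xw$ lies in $\supp\lambda$. This gives the bound on $|S(x)|$, and in particular $x\in G$.
\end{proof}

\subsection{The scale and scale-multiplicative semigroups}
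The \emph{scale} $s(x)$ of $x\in G$ is the least value of $[V^x:V^x\cap V]$ over the compact open subgroups $V$ of $G$. It is invariant under conjugation.

\begin{theorem}[{M\"oller \cite[Theorem 7.7]{Moe02}}]\label{thm:moller}
For every element $x$ and every compact open subgroup $V$ of a t.d.l.c.\ group,
\[s(x)=\lim_{n\to\infty}[V^{x^n}:V^{x^n}\cap V]^{1/n}.\]
In particular $s(x^k)=s(x)^k$ for $k\in\bN$.
\end{theorem}

A semigroup $\cS\subset G$ is \emph{scale-multiplicative} if $s(xy)=s(x)s(y)$ whenever $x,y\in\cS$. It is \emph{maximal} if no other scale-multiplicative semigroup in $G$ contains it.

\subsection{Directions}
These notions are from \cite{BW06}. The formula $\log([V:V\cap W][W:V\cap W])$ defines a conjugation-invariant distance between compact open subgroups $V$ and $W$. Elements $g$ and $h$ are \emph{asymptotic}, written $g\asymp h$, if for some $p,p'\in\bN$ the distance between $V^{g^{pn}}$ and $W^{h^{p'n}}$ is bounded over $n\in\bN$. By the triangle inequality the choice of $V$ and $W$ is immaterial, and $\asymp$ is an equivalence relation.

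If $s(g)>1$, the \emph{direction} of $g$ is $\partial g=\{h\in G\mid s(h)>1,\ h\asymp g\}$. The group $G$ acts on the set $\partial G$ of directions by conjugation. With $G_{\partial g}$ the stabiliser of the point $\partial g\in\partial G$, the subject of the main theorem is
\[G_{+\partial g}=\partial g\cup\{x\in G_{\partial g}\mid s(x)=1\}.\]

\section{The scale function via orbit counting}\label{sec:scale}
In this section we bound the scale from below, first by translation length and then by the distance of a singularity from the axis. Choose any base vertex $o$ and let $U=U(F)_o$, the stabiliser of $(o,\one)$. For $x\in G$ put
\[I(x)=[U^x:U^x\cap U]=[U:U\cap x^{-1}Ux]\qquad\text{and}\qquad\Sigma(x)=S(x)\cup\{x^{-1}o\}.\]
Thus $s(x)=\lim I(x^n)^{1/n}$. The group $x^{-1}Ux$ is the stabiliser of $(x^{-1}o,x^{-1}\one)$, so by \eqref{eq:diff} it preserves the finite set $\Sigma(x)$.

\begin{lemma}\label{lem:count}
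Let $x\in G$ and let $B_1,\ldots,B_k$ be disjoint half-trees not containing $o$. Suppose each $B_i$ contains a vertex $w_i\in\Sigma(x)$ at distance $r_i$ from its root. Then
\[I(x)\ge\prod_{i=1}^k\frac{q^{r_i}}{|B_i\cap\Sigma(x)|}.\]
\end{lemma}
\begin{proof}
Let $K$ be the subgroup of $U$ preserving each $B_i$. By Lemma \ref{lem:move} with $\lambda=\one$, the $K$-orbit of $(w_1,\ldots,w_k)$ has $\prod q^{r_i}$ elements. Its orbit under $K\cap x^{-1}Ux$ lies in $\prod(B_i\cap\Sigma(x))$. The ratio of the sizes of these orbits is at most $[K:K\cap x^{-1}Ux]\le I(x)$.
\end{proof}

Taking a single half-tree rooted at a neighbour of $o$, we obtain
\begin{equation}\label{eq:one_point}
I(x)\ge\frac{q^{d(o,w)-1}}{|S(x)|+1}\qquad\text{for all }w\in\Sigma(x),
\end{equation}
the case $w=o$ being trivial.

\begin{proposition}\label{prop:length}
If $y\in G$ is elliptic, then $s(y)=1$. If $y$ is hyperbolic, then $s(y)\ge q^{l(y)}>1$.
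\end{proposition}
\begin{proof}
If $y$ is elliptic, the sets $\Sigma(y^n)$ lie in a common finite set by \eqref{eq:sing}. So there are only finitely many pairs $(y^{-n}o,y^{-n}\one)$, and $I(y^n)$ is bounded. If $y$ is hyperbolic, then \eqref{eq:one_point} with $w=y^{-n}o$ gives $I(y^n)\ge q^{nl(y)-1}/(n|S(y)|+1)$. In both cases take $n$th roots.
\end{proof}

Singularities along one orbit of $y$ may cancel in the powers of $y$. The hypothesis of the next lemma rules this out.

\begin{lemma}\label{lem:depth}
Let $y\in G$ be hyperbolic, $v$ a vertex and $\lambda$ a configuration. Suppose that $\lambda$ and $y\lambda$ differ at $v$, and that both take the value $F$ at $y^jv$ for every integer $j\ne0$. Then $S(y)\neq\varnothing$ and
\[s(y)\ge\frac{q^{r-1}}{|S(y)|},\qquad\text{where }r=d(v,\axis(y)).\]
\end{lemma}
\begin{proof}
Write $v_j=y^jv$. The coset $\sigma(y,v_{j-1})\lambda(v_{j-1})=(y\lambda)(v_j)$ equals $\lambda(v_j)$ exactly when $j\ne0$. For $0<k<n$ it follows that
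\[\sigma(y^k,v_{-k})F\ne\lambda(v)\qquad\text{and}\qquad\sigma(y^{n-k},v)\lambda(v)=F.\]
Hence $\sigma(y^n,v_{-k})F\ne F$, that is, $v_{-k}\in S(y^n)$. In particular $S(y)\ne\varnothing$.

The bound is trivial if $r=0$. Otherwise take $o\in\axis(y)$, and let $B$ be the component of $T\setminus\axis(y)$ containing $v$. This is a half-tree whose root is at distance $r-1$ from $v$. Its translates $y^{-k}B$ are disjoint, so each of them meets every $\langle y\rangle$-orbit at most once. They also miss the axis, so by \eqref{eq:sing} each contains at most $|S(y)|$ points of $\Sigma(y^n)$. Lemma \ref{lem:count}, applied to the vertices $v_{-k}\in y^{-k}B$ with $0<k<n$, gives $I(y^n)\ge(q^{r-1}/|S(y)|)^{n-1}$. Take $n$th roots.
\end{proof}

\section{Asymptotic classes and limit pairs}\label{sec:directions}
By Proposition \ref{prop:length}, the elements that have a direction are the hyperbolic ones. We show that the direction of $g$ amounts to the limit of the sequence $g^n(o,\one)$.

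\subsection{The limit pair of a hyperbolic element}
\begin{lemma}\label{lem:limit}
If $g\in G$ is hyperbolic, then $g^n\one$ converges pointwise as $n\to\infty$ to a configuration $\lambda_g$. Moreover
\[g\lambda_g=\lambda_g,\qquad\supp\lambda_g\subset\bigcup_{n\ge1}g^nS(g),\qquad\lambda_{xgx^{-1}}=x\lambda_g\quad(x\in G).\]
\end{lemma}
\begin{proof}
By \eqref{eq:diff}, $D(g^{n-1}\one,g^n\one)=g^nS(g)$ and $D(xg^nx^{-1}\one,xg^n\one)=xg^nS(x)$. A given vertex lies in these sets for only finitely many $n$. All the claims follow, since each element of $G$ preserves pointwise convergence.
\end{proof}

This $\lambda_g$ is the function of \cite[Definition 4.9]{Byw19}. We call $(\omega_+(g),\lambda_g)$ the \emph{limit pair} of $g$.

For the rest of the paper fix a hyperbolic $g\in G$, with limit pair $(\xi,\lambda)$, and let
\[H=\{h\in G\mid h\xi=\xi\text{ and }h\lambda=\lambda\}.\]
Write $\axis(g)=(a_n)_{n\in\bZ}$, with $a_n\to\xi$ as $n\to\infty$, and let $\beta$ be the associated homomorphism. Then $g\in H$ and $\beta(g)=l(g)$. Let $B_n$ be the half-tree with root $a_n$ that does not contain $a_{n+1}$. The $B_n$ increase with $n$, cover $T$ and have empty intersection.

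Choose $C\in\bN$ such that $S(g)$ misses $B_{-C}$. For $k\ge1$ the set $g^kS(g)$ can meet $B_n$ only if $k<n+C$. Lemma \ref{lem:limit} therefore gives
\begin{equation}\label{eq:linear}
|B_n\cap\supp\lambda|\le(n+C)|S(g)|\qquad(n\in\bN).
\end{equation}

\subsection{The classification of directions}
\begin{lemma}\label{lem:same_ray}
If $h\in H$ and $\beta(h)>0$, then $h\asymp g$ and $s(h)=s(g)^{\beta(h)/l(g)}$.
\end{lemma}
\begin{proof}
Put $b=\beta(h)$ and $l=l(g)$. Let $\lambda_n$ agree with $\lambda$ on $B_n$ and with $\one$ elsewhere. For all large $n$ we have $hB_n=B_{n+b}$ and $S(h)\subset B_n$. As $h\lambda=\lambda$, this gives
\[h(a_n,\lambda_n)=(a_{n+b},\lambda_{n+b}),\qquad\text{and likewise}\qquad g(a_n,\lambda_n)=(a_{n+l},\lambda_{n+l}).\]
Fix a large $m$ and let $V$ be the stabiliser of $(a_m,\lambda_m)$. It is compact and open by \eqref{eq:linear} and Lemma \ref{lem:compact}. The elements $h^{ln}$ and $g^{bn}$ send $(a_m,\lambda_m)$ to the same pair, so
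\begin{equation}\label{eq:same_ray}
g^{-bn}h^{ln}\in V\qquad\text{and}\qquad V^{h^{ln}}=V^{g^{bn}}\qquad(n\in\bN).
\end{equation}
Thus $h\asymp g$, and $s(h)^l=s(g)^b$ by Theorem \ref{thm:moller}.
\end{proof}

\begin{lemma}\label{lem:diverge}
Suppose $h\in G$ is hyperbolic and its limit pair is not $(\xi,\lambda)$. Then there is $\kappa>0$ such that
\[[U^{g^n}:U^{g^n}\cap U^{h^k}]\ge\frac{\kappa\,q^{nl(g)}}{n+k}\qquad(n\in\bN,\ k\in\bN_0).\]
\end{lemma}
\begin{proof}
The index equals $I(x)$ for $x=h^{-k}g^n$, and $|S(x)|=O(n+k)$ by \eqref{eq:sing}. By \eqref{eq:diff},
\[g^n\Sigma(x)=D(h^k\one,g^n\one)\cup\{h^ko\}.\]
In view of \eqref{eq:one_point}, it suffices to find a vertex of this set at distance at least $nl(g)-O(1)$ from $g^no$, uniformly in $n$ and $k$.

If $\omega_+(h)\ne\xi$, the paths from $o$ to $g^no$ and to $h^ko$ share a segment of bounded length, so $h^ko$ will do. Otherwise $\lambda_h(v)\ne\lambda(v)$ for some vertex $v$. Then there is $N$ such that $v\in D(h^k\one,g^n\one)$ whenever $n,k\ge N$, and for these $n,k$ we take $v$. If $k<N$, then $h^ko$ will do because it stays in a finite set. If $n<N$, any vertex of the set will do.
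\end{proof}

The next statement recovers \cite[Proposition 4.12 and Lemma 5.14]{Byw19}.

\begin{proposition}\label{prop:classification}
A hyperbolic $h\in G$ is asymptotic to $g$ if and only if its limit pair is $(\xi,\lambda)$. Moreover
\[\partial g=\{h\in H\mid\beta(h)>0\}\qquad\text{and}\qquad G_{\partial g}=H.\]
\end{proposition}
\begin{proof}
If $h\in\partial g$, its limit pair is $(\xi,\lambda)$ by Lemma \ref{lem:diverge}. If its limit pair is $(\xi,\lambda)$, then $h\in H$ and $\beta(h)>0$, since $h$ fixes its own limit pair. If $h\in H$ and $\beta(h)>0$, then $h\in\partial g$ by Lemma \ref{lem:same_ray}. So these three conditions are equivalent. Finally, $xgx^{-1}$ has limit pair $(x\xi,x\lambda)$, and so lies in $\partial g$ exactly when $x\in H$.
\end{proof}

\subsection{Distances and a length function}
Nothing in this subsection is used later. For hyperbolic $g,h\in G$ let
\[\delta_+(g,h)=\limsup_{n\to\infty}\ \min\left\{\frac{\log[U^{g^n}:U^{g^n}\cap U^{h^k}]}{n\log s(g)}\ \middle|\ k\in\bN_0,\ s(h^k)\le s(g^n)\right\}.\]
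By \cite{BW06}, $\delta(g,h)=\delta_+(g,h)+\delta_+(h,g)$ induces a pseudometric on $\partial G$.

\begin{corollary}[{\cite[Theorem 4.15 and Corollary 4.16]{Byw19}}]
If $g,h\in G$ are hyperbolic and not asymptotic, then $\delta_+(g,h)\ge l(g)\log q/\log s(g)$. Hence $\delta$ induces the discrete topology on $\partial G$.
\end{corollary}
\begin{proof}
The condition $s(h^k)\le s(g^n)$ forces $k=O(n)$, so the inequality follows from Lemma \ref{lem:diverge}. The bound is positive and independent of $h$, so $\partial g$ is isolated.
\end{proof}

Fix an edge $e$. A subtree is \emph{complete} if each of its vertices is either a leaf or \emph{internal}, that is, of full degree. Let $\cN_e(x)$ count the internal vertices of the smallest complete subtree that contains $e$ and $x^{-1}e$ and has every vertex of $S(x)$ internal. This is the length function behind the action of $G$ on a $\CAT(0)$ cube complex in \cite[Section 6]{LB16}.

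\begin{corollary}[{\cite[Theorem 4.3]{Byw19}}]
Hyperbolic $g,h\in G$ are asymptotic if and only if, for some $p,p'\in\bN$, the sequence $\cN_e(g^{-pn}h^{p'n})$ is bounded.
\end{corollary}
\begin{proof}
Put $z_n=g^{-pn}h^{p'n}$. By the definition of $\cN_e$, the sequence $\cN_e(z_n)$ is bounded exactly when the sets $\Sigma(z_n)$ lie in a common ball. This says that there are finitely many pairs $z_n^{-1}(o,\one)$, or equivalently finitely many cosets $Uz_n$. If so, the distance from $z_n^{-1}Uz_n$ to $U$ is bounded, and conjugating by $h^{p'n}$ shows $g\asymp h$. Conversely, if $g\asymp h$, then Proposition \ref{prop:classification} and \eqref{eq:same_ray} give $p,p'$ for which all $z_n$ lie in one compact subgroup, and hence in finitely many cosets of $U$.
\end{proof}

\section{Scale-multiplicative semigroups from directions}\label{sec:semigroups}
We keep the notation of Section \ref{sec:directions}. Everything in the main theorem except maximality can now be read off. For maximality we treat in turn an element that moves $\xi$ and an element that moves $\lambda$.

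\subsection{Multiplicativity}
\begin{proposition}\label{prop:semigroup}
We have $G_{+\partial g}=\{h\in H\mid\beta(h)\ge0\}$. This is a scale-multiplicative semigroup, and it is not open.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:length}, an element $h\in H$ has scale $1$ exactly when $\beta(h)=0$. The description of $G_{+\partial g}$ now follows from Proposition \ref{prop:classification}. By Lemma \ref{lem:same_ray}, $s(h)=s(g)^{\beta(h)/l(g)}$ throughout this set. As $\beta$ is a homomorphism, the set is a scale-multiplicative semigroup.

Any finite $E\subset V(T)$ lies in some $B_{m-1}$. Lemma \ref{lem:move}, applied to $\one$ and the half-tree $T\setminus B_{m-1}$, gives an element of $U(F)_E$ that fixes $a_m$ and moves $a_{m+1}$, and so moves $\xi$. Hence $G_{+\partial g}$ contains the identity but no neighbourhood of it.
\end{proof}

\subsection{Maximality}
Let $m\in\bN$. Since $q\ge2$, Lemma \ref{lem:move} and \eqref{eq:linear} provide $x_m\in G$ that fixes $\lambda$, $a_m$ and every vertex outside $B_m$, with
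\[x_ma_{m-1}\ne a_{m-1}\qquad\text{and}\qquad|S(x_m)|=O(m).\]
Then $x_m\in G_{+\partial g}$ and $s(x_m)=1$. Let $Z_n=B_n\setminus B_{n-1}$, the set of vertices whose nearest point on $\axis(g)$ is $a_n$. Both $x_m$ and $x_m^{-1}$ send $a_{m-1}$ to a neighbour of $a_m$ off the axis, so
\begin{equation}\label{eq:turn}
x_m^{\pm1}B_{m-1}\subset Z_m.
\end{equation}

\begin{lemma}\label{lem:moves_end}
If $h\in G$ and $h\xi\ne\xi$, then $s(hx_m)\to\infty$ as $m\to\infty$.
\end{lemma}
\begin{proof}
The half-trees $A_m=T\setminus B_{m-1}$ shrink to $\xi$, and their images $hA_m$ shrink to $h\xi$. So $hA_m\subset B_{m-1}$ for large $m$, and then $x_mhA_m\subset Z_m\subsetneq A_m$ by \eqref{eq:turn}. Thus $x_mh$ is hyperbolic with $a_m$ on its axis, and
\[l(x_mh)=d(a_m,x_mha_m)=d(a_m,ha_m)\to\infty.\]
Since $hx_m$ is conjugate to $x_mh$, Proposition \ref{prop:length} finishes the proof.
\end{proof}

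\begin{lemma}\label{lem:moves_config}
If $h\in G$ satisfies $h\xi=\xi$, $\beta(h)>0$ and $h\lambda\ne\lambda$, then $s(hx_m)\to\infty$ as $m\to\infty$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:limit}, $\supp\lambda$ lies within bounded distance of a ray to $\xi$. So does $\supp(h\lambda)\subset h(\supp\lambda\cup S(h))$, because $h\xi=\xi$. Choose $R$ such that both supports lie within distance $R$ of $\axis(g)$.

Fix $v\in D(h\lambda,\lambda)$ and put $b=\beta(h)$. Take $m$ so large that
\[v\in B_{m-1},\qquad r:=d(v,a_m)>R,\qquad ha_n=a_{n+b}\ \text{ for all }n\ge m-b.\]
Set $y=hx_m$. Then $y\lambda=h\lambda$, and $ya_n=a_{n+b}$ for $n\ge m$, so $y$ is hyperbolic with $l(y)=b$. We follow the orbit of $v$ in both directions. Let $j\ge1$.

By \eqref{eq:turn}, $yv\in hZ_m=Z_{m+b}$. Also $yZ_n=hZ_n=Z_{n+b}$ for $n>m$. Hence $y^jv\in Z_{m+jb}$, and
\[d(y^jv,\axis(g))=d(y^jv,y^ja_m)=r.\]
Again by \eqref{eq:turn}, $y^{-1}B_m=x_m^{-1}B_{m-b}\subset Z_m\subset B_m$. Hence $y^{-j}v\in Z_m$, and
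\[d(y^{-j}v,\axis(g))=d(y^{-j}v,a_m)=d(v,a_{m+jb})=r+jb.\]
Since $r>R$, both $\lambda$ and $y\lambda$ take the value $F$ at $y^{\pm j}v$. They differ at $v$, so Lemma \ref{lem:depth} applies.

The path from $v$ to $yv$ passes through $a_m$ and $a_{m+b}$ and has length $r+b+r$. By \eqref{eq:displacement}, $d(v,\axis(y))=r$. Therefore
\[s(hx_m)\ge\frac{q^{r-1}}{|S(h)|+|S(x_m)|}.\]
Here $r\ge m-d(v,a_0)$, while the denominator is $O(m)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.23]{Byw19}}]\label{thm:maximal}
Let $F\le F'\le\Sym(\Omega)$ with $F$ $2$-transitive, and let $g$ be a hyperbolic element of $G=G(F,F')$. Then $G_{+\partial g}$ is a maximal scale-multiplicative semigroup of $G$, and it is not open.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:semigroup}, only maximality remains. Let $\cS$ be a scale-multiplicative semigroup containing $G_{+\partial g}$. Every $h\in\cS$ satisfies $s(hx_m)=s(h)s(x_m)=s(h)$ for all $m$.

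Let $h\in\cS$. Lemma \ref{lem:moves_end} shows that $h\xi=\xi$. For large $n$ the element $hg^n\in\cS$ has $\beta(hg^n)>0$, so Lemma \ref{lem:moves_config} shows that $\lambda=hg^n\lambda=h\lambda$. Thus $h\in H$. If $\beta(h)=-k<0$, then $h^{l(g)}g^k$ would be elliptic, giving the contradiction
\[1=s(h^{l(g)}g^k)=s(h)^{l(g)}s(g)^k>1.\]
So $\beta(h)\ge0$, and $h\in G_{+\partial g}$.
\end{proof}

\end{document}
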